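\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title{\bf Parameterized discrete uniformization for piecewise hyperbolic metrics beyond the convex range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which functions $R$ are the combinatorial $\alpha$-curvature of a piecewise hyperbolic metric in a given discrete conformal class on a closed surface $S$. The existence theorem of Xu and Zheng lies in the convex range $\alpha R\le 0$. The Gauss-Bonnet formula forces $R$ to be positive at more than $\chi(S)$ vertices, and we decide whether this is sufficient for every $\alpha\neq0$, every surface and every sign pattern. In particular, it is sufficient for all $R$ when $\chi(S)=0$, $\alpha>4$ and when $\chi(S)>0$, $\alpha>1$, and both exponents are sharp. For $\chi(S)=0$ and $\alpha=4$ we find an explicit necessary and sufficient condition of Kazdan-Warner type. In the other cases where the sign condition is not sufficient, we prove a threshold theorem or a degree counting formula. We also determine when the combinatorial $\alpha$-Yamabe flow with surgery converges from every initial value.
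\end{abstract}

\textbf{Keywords}: Discrete uniformization theorem; Piecewise hyperbolic metric; Combinatorial curvature; Kazdan-Warner problem; Brouwer degree

\section{Introduction}

This paper takes up the existence problem of \cite{XZ}, where Xu and Zheng proved a parameterized discrete uniformization theorem for piecewise hyperbolic metrics (PH metrics) on surfaces. Their theorem concerns prescribed curvatures for which the associated energy is convex. Here we allow prescribed curvatures of arbitrary sign.

Let $S$ be a connected closed surface with Euler characteristic $\chi$, and let $V\subset S$ consist of $N\ge1$ points. A PH metric on $(S,V)$ is obtained by gluing hyperbolic triangles with vertex set $V$. If $\theta_i$ is its cone angle at $i\in V$, its combinatorial curvature is $K_i=2\pi-\theta_i$, and
\begin{equation}\label{GB}
\sum_{i\in V}K_i=2\pi\chi+\Area .
\end{equation}
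Two PH metrics are discrete conformal \cite{GGLSW} if they are joined by finitely many moves of two kinds. The first exchanges two Delaunay triangulations of one metric. The second is the vertex scaling of \cite{BPS}, which multiplies $\sinh(l_{ij}/2)$ by $e^{u_i+u_j}$ for each edge length $l_{ij}$ of a triangulation that is Delaunay before and after the move.

Throughout the paper we fix a PH metric $d_0$. Its discrete conformal class $\mathcal D(d_0)$ is parameterized by the total conformal factor $u\in\RR^V$. We write $d(u)$ for the metric, so that $d(0)=d_0$, and $\F(u)$ for its curvature. The following notion goes back to the work of Ge and Xu on circle packings \cite{GX}.

\begin{definition}[\cite{XZ}]
The combinatorial $\alpha$-curvature of $d(u)$ is $\F_{\alpha,i}(u)=\F_i(u)e^{-\alpha u_i}$. We say that $R\in\RR^V$ is \emph{realized} if it is the $\alpha$-curvature of a metric in $\mathcal D(d_0)$, that is, if there is a solution of
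\begin{equation}\label{eq}
G_R(u):=\F(u)-Re^{\alpha u}=0 .
\end{equation}
Products, exponentials and inequalities of vectors are taken componentwise.
\end{definition}

Gu-Guo-Luo-Sun-Wu \cite{GGLSW} settled the case $\alpha=0$, so we always assume $\alpha\ne0$. Xu and Zheng \cite[Theorem 1.4]{XZ} proved that $R$ is realized if $\alpha>0$, $\chi<0$, $R\le0$, or if $\alpha<0$, $R>0$. We know of no later extension of this result for PH metrics. For piecewise linear metrics (PL metrics), the same authors asked whether the sign conditions imposed by the Gauss-Bonnet formula are sufficient, and proved this for some $R$ that do not change sign \cite[Question 1.6]{XZ2}.

Set $V_+=\{i:R_i>0\}$, $V_-=\{i:R_i<0\}$ and $p=|V_+|$. Since $K_i<2\pi$, formula \eqref{GB} shows that $N>\chi$ and that every realized $R$ satisfies
\begin{equation}\label{sign}
p>\chi .
\end{equation}
Our main theorem is a complete answer to the hyperbolic form of the question.

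\begin{theorem}\label{main}
Suppose $R$ satisfies \eqref{sign}. Then $R$ is realized in each of the following cases.
\begin{description}
\item[(1)] $\alpha R\le0$. In this case the metric is unique.
\item[(2)] $\chi=0$ and $\alpha>4$.
\item[(3)] $\chi>0$ and $\alpha>1$.
\item[(4)] $\chi>0$, $0<\alpha<1$ and $R\ge0$.
\end{description}
If none of these holds, then some function with the same sign as $R$ at every vertex is not realized.
\end{theorem}

Case (1) contains the theorem of Xu and Zheng, and the uniqueness is theirs. Cases (2)--(4) include every surface with $\chi\geq 0$, where their theorem gives nothing for $\alpha>0$.

We next describe the realized functions when signs alone do not suffice. Replacing each Delaunay triangle of $d(u)$ by the Euclidean triangle with sides $2\sinh(l_{ij}/2)$ gives a PL metric $g(u)$. If $\chi=0$, then by \cite{GLSW} there is a unique $v\in\RR^V$ such that $g(v)$ is flat and has area $1$. The exponent $\alpha=4$ is the one for which $e^{\alpha u}$ scales like area, and there we obtain a counterpart of the theorem of Kazdan and Warner on the torus \cite{KW}.

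\begin{theorem}\label{torus}
Suppose $\chi=0$ and $\alpha=4$. Then $R$ is realized if and only if
$$\max_iR_i>0\qquad\text{and}\qquad\sum_{i\in V}R_ie^{4v_i}<1 .$$
\end{theorem}

For $\lambda\ge0$, let $R^\lambda$ be obtained from $R$ by multiplying by $\lambda$ those values $R_i$ for which $\alpha R_i>0$.

\begin{theorem}\label{threshold}
Suppose $R$ satisfies \eqref{sign}, $\alpha R_i>0$ for some $i$, and one of the following holds:
$$\textbf{(a)}\ \alpha<0;\qquad \textbf{(b)}\ \alpha>0,\ \chi<0;\qquad \textbf{(c)}\ 0<\alpha\le4,\ \chi=0 .$$
Then there is $\lambda^*\in(0,\infty)$ such that $R^\lambda$ is realized for $0<\lambda<\lambda^*$ and is not realized for $\lambda>\lambda^*$. In cases (a) and (b) there are at least two metrics for $0<\lambda<\lambda^*$ and at least one for $\lambda=\lambda^*$. In case (c) with $\alpha<4$, the same is true for those $\lambda$ with $\sum_iR_i^\lambda e^{\alpha v_i}>0$.
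\end{theorem}

The existence results for $\alpha>0$ and $\chi\ge0$ come from a degree formula. It involves a quantity $\Lambda_J(R)\in[-\infty,\infty)$, defined in \eqref{Lambda}, for each $J\subset V_+$ with $|J|=\chi$.

\begin{theorem}\label{degree}
Suppose $\alpha>0$ and $p>\chi\ge0$. If no $\Lambda_J(R)$ vanishes and exactly $q$ of them are positive, then the solutions of \eqref{eq} form a compact set and
$$\deg G_R=(-1)^\chi\left[q-\binom{p-1}{\chi}\right].$$
In particular, $R$ is realized if $q\ne\binom{p-1}{\chi}$.
\end{theorem}

Applying Theorems \ref{main}--\ref{threshold} to constant functions gives the following uniformization theorem.

\begin{corollary}\label{constant}
The set of realized constants is given by the table, in which $c^*\in(0,\infty)$ depends on $d_0$ and $\alpha$.
\begin{center}
\begin{tabular}{c|c|l}
 & $\alpha<0$ & $\alpha>0$\\ \hline
$\chi<0$ & $[-c^*,\infty)$ & $(-\infty,c^*]$\\
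$\chi=0$ & $(0,\infty)$ & $(0,c^*]$ if $\alpha<4$;\quad $(0,c^*)$ if $\alpha=4$;\quad $(0,\infty)$ if $\alpha>4$\\
$\chi>0$ & $(0,\infty)$ & $(0,\infty)$ if $\alpha\ne1$
\end{tabular}
\end{center}
\end{corollary}

\begin{remark}
The case $\chi>0$, $\alpha=1$ is a true exception. Small positive constants are realized by Remark \ref{small}, but Theorem \ref{main} provides some $R>0$ that is not. Replacing $d_0$ by $d(w)$ multiplies $\F_1$ by $e^{w}$. Taking $e^w=1/R$ gives a base metric for which the constant $1$ is not realized.
\end{remark}

\begin{remark}
Two points remain open. For $\chi>0$ and $0<\alpha\le1$, we do not decide for each individual $R$ whether it is realized when the degree or some $\Lambda_J(R)$ vanishes. In Theorem \ref{threshold}(c) with $\alpha<4$, we do not decide the endpoint $\lambda^*$ when $\sum_iR_i^{\lambda^*}e^{\alpha v_i}=0$.
\end{remark}

Xu and Zheng also introduced the combinatorial $\alpha$-Yamabe flow and $\alpha$-Calabi flow with surgery. With $L=\partial\F/\partial u$, these are
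\begin{equation}\label{flows}
\frac{du}{dt}=R-\F_\alpha(u)\qquad\text{and}\qquad\frac{du}{dt}=-e^{-\alpha u}L\,(\F_\alpha(u)-R).
\end{equation}
Their convergence theorem \cite[Theorem 1.8]{XZ} has the following sharp form.

\begin{theorem}\label{flow}
The $\alpha$-Yamabe flow with surgery converges from every initial value if and only if $\alpha R\le0$ and $p>\chi$. Under these conditions, all solutions of both flows exist for all time and converge exponentially fast to the solution of \eqref{eq}.
\end{theorem}

Several of our methods are borrowed. Thresholds obtained from upper and lower solutions are due to Kazdan and Warner \cite{KW}, and the second solution below the threshold has its model in Ding-Liu \cite{DL}. Theorem \ref{degree} is modelled on the degree formula of Chang-Gursky-Yang for the Nirenberg problem \cite{CGY}. For the Kazdan-Warner equation on a graph with fixed weights, thresholds and degrees were studied by Grigor'yan-Lin-Yang \cite{GLY}, Ge \cite{Ge} and Sun-Wang \cite{SW}. Liu and Xu \cite{LX} recently used degree theory to prescribe the classical curvature of spherical cone metrics. The degeneration of PL metrics under divergent conformal factors was analyzed in \cite{GLSW} and by Kou\v{r}imsk\'a \cite{Kou}. What we add is a quantitative description of this degeneration, which produces the exponents $1$ and $4$, and a monotonicity formula, which produces the obstruction in Theorem \ref{torus}.

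In Section \ref{s2} we recall the discrete conformal theory and estimate cone angles and area. Section \ref{s3} contains the existence part of Theorem \ref{main} and the proofs of Theorems \ref{degree} and \ref{torus}. In Section \ref{s4} we prove Theorem \ref{threshold}, the last assertion of Theorem \ref{main}, and Theorem \ref{flow}.

\section{Combinatorial curvature on discrete Riemannian surfaces}\label{s2}

\subsection{The work of Gu-Luo-Sun-Wu and Gu-Guo-Luo-Sun-Wu}

Triangulations may have loops and multiple edges. We still write $ij$ for an edge and $ijk$ for a face. Sums at a vertex run over the corners or the edge ends at that vertex.

The metrics $d(u)$ and $g(u)$ correspond to the same decorated hyperbolic metric on $S\setminus V$, and $u$ changes only the decoration. The next proposition collects the consequences we need; see \cite[Theorem 3 and Sections 2--4]{GGLSW} and \cite[Theorem 1.2, Lemmas 4.2 and 5.1, Proposition 5.2]{GLSW}.

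\begin{proposition}[\cite{GGLSW,GLSW}]\label{known}
\
\begin{description}
\item[(1)] There are finitely many triangulations $\mathcal T$ of $(S,V)$, with edge weights $s^0_{ij}>0$, and closed sets $\mathcal U_{\mathcal T}$ that cover $\RR^V$ and are invariant under adding constants, with the following property. For $u\in\mathcal U_{\mathcal T}$, the numbers
$$s_{ij}=s^0_{ij}e^{u_i+u_j}$$
satisfy the strict triangle inequalities on each face, and $\mathcal T$ is Delaunay in both $d(u)$ and $g(u)$. Its edge lengths are given by $\sinh(l_{ij}/2)=s_{ij}$ in $d(u)$, and are $2s_{ij}$ in $g(u)$.
\item[(2)] The map $\F$ is a $C^1$ diffeomorphism from $\RR^V$ onto
$$\mathbf P=\Big\{K\in(-\infty,2\pi)^V:\sum_iK_i>2\pi\chi\Big\}.$$
It is the gradient of a $C^2$ function $W$ whose Hessian $L$ is positive definite.
\item[(3)] The curvature $\E(u)$ of $g(u)$ is a $C^1$ function of $u$. It induces a bijection from $\RR^V/\RR\one$ onto $\{K\in(-\infty,2\pi)^V:\sum_iK_i=2\pi\chi\}$.
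\end{description}
\end{proposition}

Given $u$, we always work in one of these triangulations with $u\in\mathcal U_{\mathcal T}$. Put $c_{ij}=\cosh(l_{ij}/2)$ and $t_{ij}=\tanh(l_{ij}/2)$. In a face $ijk$, let $\beta_i,\beta_j,\beta_k$ be the angles in $d(u)$ and $\gamma_i,\gamma_j,\gamma_k$ the angles in $g(u)$. Set
$$\varphi_{ij}=\tfrac12(\beta_i+\beta_j-\beta_k)\in(-\tfrac\pi2,\tfrac\pi2),\qquad\text{so that}\quad\beta_i=\varphi_{ij}+\varphi_{ik}.$$
By \cite[Lemma 11]{GGLSW},
\begin{equation}\label{phi}
c_{ij}\sin\varphi_{ij}=\cos\gamma_k .
\end{equation}
Let $ijl$ be the face on the other side of $ij$, and $\varphi'_{ij}$ the corresponding angle. The Delaunay condition is $\varphi_{ij}+\varphi'_{ij}\ge0$, or equivalently $\gamma_k+\gamma_l\le\pi$. By \eqref{phi}, equality holds in one exactly when it holds in the other.

By \cite[Lemma 2.2]{XZ}, which is obtained by summing identities for single faces,
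\begin{equation}\label{L}
x^TLy=\sum_{ij}B_{ij}(x_i-x_j)(y_i-y_j)+\sum_iA_ix_iy_i,
\end{equation}
where
$$B_{ij}=\frac{\tan\varphi_{ij}+\tan\varphi'_{ij}}{c_{ij}^2}\ge0,\qquad A_i=2\sum_{j\sim i}s_{ij}^2B_{ij}>0 .$$
The Jacobian of $\E$ is the cotangent Laplacian. It is given by \eqref{L} with $A_i$ replaced by $0$ and $B_{ij}$ by $B^E_{ij}=\cot\gamma_k+\cot\gamma_l\ge0$. Note that $B^E_{ij}>0$ if and only if $B_{ij}>0$.

For $\emptyset\ne I\subsetneq V$, let $\omega_I(u)$ be the sum of $B^E_{ij}$ over the edges joining $I$ to $V\setminus I$. A face that contains such an edge contains exactly two, say $ij$ and $ik$. It contributes
\begin{equation}\label{cut}
\cot\gamma_j+\cot\gamma_k=\frac{\sin\gamma_i}{\sin\gamma_j\sin\gamma_k}\ge\frac{s_{jk}}{s_{ij}}
\end{equation}
to $\omega_I$. Hence $\omega_I>0$, and some edge from $I$ to $V\setminus I$ has $B_{ij}>0$. Integrating \eqref{L} along a segment now gives the comparison principle.

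\begin{lemma}\label{comparison}
If $u\le u'$ and $u_i=u_i'$, then $\F_i(u)\ge\F_i(u')$. If moreover $u\ne u'$, the inequality is strict for at least one such $i$. Each $\F_i(u+t\one)$ is increasing in $t$.
\end{lemma}

\subsection{Estimates for cone angles and area}

Write $m=\min_iu_i$ and $M=\max_iu_i$, and let $\Area(u)$ be the area of $d(u)$. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. The constants in the next lemma depend only on $d_0$.

\begin{lemma}\label{estimates}
For every $u\in\RR^V$:
\begin{description}
\item[(1)] each face has at least two corners $i$ with $u_i\le m+C_0$;
\item[(2)] $\theta_i\asymp\min\{e^{-2u_i},e^{m-u_i}\}$ for all $i\in V$;
\item[(3)] $\Area(u)\le Ce^{2m}\min\{1,e^{m+M}\}$.
\end{description}
\end{lemma}

\begin{proof}
(1) Let $u_i\le u_j\le u_k$ in a face $ijk$. Dividing $s_{jk}<s_{ij}+s_{ik}$ by $e^{u_i+u_j+u_k}$ gives
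$$s^0_{jk}e^{-u_i}<(s^0_{ij}+s^0_{ik})e^{-u_j},$$
so $u_j\le u_i+C$. Every side of the face contains $i$ or $j$. Thus the minima of $u$ on adjacent faces differ by at most $C$. The claim follows because the dual graph is connected.

(2) For a corner $i$ of a face $ijk$, put $h_i=s_{jk}/(s_{ij}s_{ik})$. Let $H_i$ be the sum of $h_i$ over the corners at $i$. Then $H_i=H_i^0e^{-2u_i}$, where $H_i^0>0$ depends only on $\mathcal T$. The cosine law gives
\begin{equation}\label{upper}
\sin^2\frac{\beta_i}2=\frac{\cosh l_{jk}-\cosh(l_{ij}-l_{ik})}{2\sinh l_{ij}\sinh l_{ik}}\le\frac{h_i^2}{4}\,t_{ij}t_{ik}.
\end{equation}
Hence $\theta_i\le Ce^{-2u_i}$. If $u_i>m+C_0$, then (1) gives $t_{ij}\le s_{ij}\le Ce^{u_i+m}$ for all edges at $i$, so $\theta_i\le Ce^{m-u_i}$. If $u_i\le m+C_0$, this bound holds because $\theta_i$ is bounded.

For the lower bound, the identity $s_{jk}=s_{ij}\cos\gamma_j+s_{ik}\cos\gamma_k$ and \eqref{phi} give
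$$h_i=\frac{\sin\varphi_{ij}}{t_{ij}}+\frac{\sin\varphi_{ik}}{t_{ik}}.$$
By the Delaunay condition, $0\le\sin\varphi_{ij}+\sin\varphi'_{ij}\le\varphi_{ij}+\varphi'_{ij}$. Since $\theta_i=\sum_{j\sim i}(\varphi_{ij}+\varphi'_{ij})$, summing over the corners at $i$ yields
\begin{equation}\label{lower}
\theta_i\ge H_i\min_{j\sim i}t_{ij}.
\end{equation}
Finally, $t_{ij}\ge c\min\{1,s_{ij}\}\ge c\min\{1,e^{u_i+m}\}$.

(3) The area $\Delta<\pi$ of a face $ijk$ is given by the classical formula
\begin{equation}\label{cagnoli}
\sin\frac\Delta2=\frac{s_{jk}s_{ij}\sin\beta_j}{c_{ik}} .
\end{equation}
Label the face so that $u_j,u_k\le m+C_0$ and $l_{ij}\le l_{ik}$. Then
$$\Delta\le\pi s_{jk}t_{ij}\le Ce^{2m}\min\{1,e^{m+M}\}.\qedhere$$
\end{proof}

If all $s_{ij}$ tend to $0$, then \eqref{phi} shows that $\beta_i-\gamma_i\to0$ at every corner. Hence
\begin{equation}\label{FE}
\F(u^n)-\E(u^n)\to0\qquad\text{whenever}\quad\max_{ij}s_{ij}\to0 .
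\end{equation}
Let $a(w)$ be the area of $g(w)$. Passing to subsequences in a single $\mathcal U_{\mathcal T}$ and using \eqref{cagnoli}, we also get
\begin{equation}\label{arealimit}
e^{-4r_n}\Area(u^n)\to a(w)\qquad\text{whenever}\quad r_n\to-\infty,\quad u^n-r_n\one\to w .
\end{equation}

Suppose $\chi\ge0$ and $J\subset V$ has $\chi$ elements. Let $\one_J$ be its indicator function. We call $(u^n)$ a \emph{$J$-sequence} if it is bounded above and $\F(u^n)\to2\pi\one_J$. We write $m_n=\min_iu^n_i$. The next lemma says that all $J$-sequences have the same asymptotic shape. Its proof is given in Appendix \ref{app}.

\begin{lemma}\label{profile}
$J$-sequences exist. There are constants $v_i^J\ge0$ for $i\notin J$ and $b_j^J>0$ for $j\in J$, depending only on $d_0$ and $J$, such that every $J$-sequence satisfies
$$m_n\to-\infty,\qquad u_i^n-m_n\to v_i^J\quad(i\notin J),\qquad\theta_j(u^n)\,e^{u_j^n-m_n}\to b_j^J\quad(j\in J).$$
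If $\chi=0$, then $v^\emptyset-v$ is constant.
\end{lemma}

\section{Existence of PH metrics with prescribed $\alpha$-curvature}\label{s3}

\subsection{The convex range}

The map $G_R$ is the gradient of $W_R(u)=W(u)-\frac1\alpha\sum_iR_ie^{\alpha u_i}$. The following proposition proves Theorem \ref{main}(1).

\begin{proposition}\label{convex}
If $\alpha R\le0$ and $p>\chi$, then $W_R$ has positive definite Hessian and tends to $+\infty$ at infinity.
\end{proposition}

\begin{proof}
The Hessian is $L-\operatorname{diag}(\alpha R_ie^{\alpha u_i})$, which is positive definite. Since $p>\chi$, there is $K\in\mathbf P$ with the same sign as $R$ at every vertex. By Proposition \ref{known}(2), the strictly convex function $W(u)-\sum_iK_iu_i$ has a critical point, so it tends to $+\infty$ at infinity. Each function $K_ix-R_ie^{\alpha x}/\alpha$ is bounded below on $\RR$, because it is either zero or of the form $-c\alpha x+Ce^{\alpha x}$. Adding these functions gives the claim.
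\end{proof}

\subsection{Unbounded sequences of solutions}

In the rest of this section $\alpha>0$. For $\chi\ge0$ and $J\subset V_+$ with $|J|=\chi$, set
$$\alpha_c=4,\quad\kappa_\emptyset=a(v^\emptyset)\quad\text{if }\chi=0;\qquad
\alpha_c=1,\quad\kappa_J=\sum_{j\in J}b_j^J\Big(\frac{R_j}{2\pi}\Big)^{1/\alpha}\quad\text{if }\chi>0 .$$
Define
\begin{equation}\label{Lambda}
\Lambda_J(R)=\begin{cases}
\sum_{i\notin J}R_ie^{\alpha v_i^J},&\alpha<\alpha_c,\\[2pt]
\sum_{i\notin J}R_ie^{\alpha v_i^J}-\kappa_J,&\alpha=\alpha_c,\\[2pt]
-\infty,&\alpha>\alpha_c .
\end{cases}
\end{equation}
When $\chi=0$, the quantity $\Lambda_\emptyset(R)$ is a positive multiple of $\sum_iR_ie^{\alpha v_i}$ if $\alpha<4$, and of $\sum_iR_ie^{4v_i}-1$ if $\alpha=4$. For $|J|=\chi$, formula \eqref{GB} can be written as
\begin{equation}\label{balance}
\sum_{i\notin J}\F_i=\sum_{j\in J}\theta_j+\Area .
\end{equation}
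We shall perturb \eqref{eq} by constants of size at most $\eta=1/N$.

\begin{lemma}\label{blowup}
Suppose $R^n\to R$, and that each $R^n$ is positive exactly on $V_+$. Let $(u^n)$ be an unbounded sequence with $G_{R^n}(u^n)=\tau_n\one$, where $|\tau_n|\le\eta$. Then $\chi\ge0$, and for some $J\subset V_+$ with $|J|=\chi$ a subsequence is a $J$-sequence. Along it, $\tau_n\to0$ and
\begin{equation}\label{taulimit}
(N-\chi)\,\tau_ne^{-\alpha m_n}\to-\Lambda_J(R).
\end{equation}
\end{lemma}

\begin{proof}
For $i\in V_+$ we have $R^n_ie^{\alpha u^n_i}\le2\pi+\eta$. For $i\notin V_+$ we have $\F_i(u^n)\le\eta$, so $\theta_i\ge\pi$ and Lemma \ref{estimates}(2) applies. In both cases $u_i^n$ is bounded above.

Pass to a subsequence along which $m_n\to-\infty$, $\tau_n\to\tau$, and each $u_i^n-m_n$ either is bounded or tends to $+\infty$. Let $J\ne V$ be the set of vertices of the second kind. For $j\in J$, Lemma \ref{estimates}(2) gives $\F_j\to2\pi$, so $J\subset V_+$. For $i\notin J$, the equation gives $\F_i\to\tau$. The area tends to $0$ by Lemma \ref{estimates}(3), so \eqref{GB} gives
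$$2\pi(|J|-\chi)+(N-|J|)\tau=0 .$$
As $N|\tau|\le1$, this forces $|J|=\chi$ and $\tau=0$. Thus $(u^n)$ is a $J$-sequence.

By Lemma \ref{profile}, the left side of \eqref{balance} equals
$$(N-\chi)\tau_n+\Big(\sum_{i\notin J}R_ie^{\alpha v_i^J}+o(1)\Big)e^{\alpha m_n}.$$
The right side equals $(\kappa_J+o(1))e^{\alpha_cm_n}$. For $\chi=0$ this is \eqref{arealimit}. For $\chi>0$ it follows from Lemma \ref{profile}, since $R_je^{\alpha u^n_j}\to2\pi$ for $j\in J$ and $\Area(u^n)=O(e^{3m_n})$. Dividing by $e^{\alpha m_n}$ proves \eqref{taulimit}.
\end{proof}

\subsection{The degree formula}

If the zeros of a continuous map $G$ in an open set $\Omega\subset\RR^V$ form a compact set, we write $\deg(G,\Omega)$ for the Brouwer degree on a small neighbourhood of that set. We omit $\Omega$ when it is $\RR^V$. We use the following form of the Poincar\'e-Miranda theorem.

\begin{quote}
$(*)$ Suppose $G$ has no zero on the boundary of a closed box. Suppose there are signs $\delta_i=\pm1$ such that $\delta_iG_i\le0$ on the lower $i$-th face and $\delta_iG_i\ge0$ on the upper $i$-th face. Then $G$ has degree $\prod_i\delta_i$ on the box.
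\end{quote}
This follows from the linear homotopy to $x\mapsto(\delta_i(x_i-x_i^0))_i$, where $x^0$ is the centre of the box.

\begin{lemma}\label{box}
Let $J\subset V_+$ and $|\sigma|\le\eta$. Suppose that $K^J=2\pi\one_J+\sigma\one_{V\setminus J}$ satisfies $\sum_iK^J_i>2\pi\chi$. For every sufficiently small $\rho>0$ there is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the map $G_{\epsilon R}-\sigma\one$ has degree $(-1)^{|J|}$ on $\{u:|\F(u)-K^J|_\infty<\rho\}$.
\end{lemma}

\begin{proof}
We use $K=\F(u)$ as a coordinate, which preserves orientation. Take $\rho\le\eta$ so small that $\sum_iK_i-2\pi\chi$ has a positive lower bound on $\{|K-K^J|_\infty\le\rho\}$. On this set $m$ is bounded below, by \eqref{GB} and Lemma \ref{estimates}(3). Lemma \ref{estimates}(2) then gives
$$e^{\alpha u_i}\asymp(2\pi-K_i)^{-\alpha/2}.$$
The $i$-th component of the map is $K_i-\sigma-\epsilon R_ie^{\alpha u_i}$. Let $\epsilon$ be small. For $i\notin J$, this component is negative where $K_i=\sigma-\rho$ and positive where $K_i=\sigma+\rho$. For $i\in J$, it is positive where $K_i=2\pi-\rho$ and negative where $K_i\ge2\pi-\rho'$, for some $\rho'\in(0,\rho)$ depending on $\epsilon$. Now apply $(*)$.
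\end{proof}

\begin{remark}\label{small}
Take $\sigma=0$ in Lemma \ref{box}. For $\alpha>0$ and small $\epsilon>0$, the function $\epsilon R$ is realized by at least as many metrics as there are subsets $J\subset V_+$ with $|J|>\chi$.
\end{remark}

The cubes $Q_J=\{|K-2\pi\one_J|_\infty\le2\eta\}$, for $J\subset V$, are pairwise disjoint. Given signs $\varepsilon_J=\pm1$, let $\tau:\RR^V\to[-\eta,\eta]$ be a continuous function equal to $\varepsilon_J\eta$ on each $Q_J$. Put
$$G^t_R(u)=G_R(u)-t\,\tau(\F(u))\one,\qquad 0\le t\le1 .$$

\begin{proposition}\label{perturbed}
The zero set of $G_R^1$ is compact, and $\deg G^1_R=\sum_J(-1)^{|J|}$. The sum runs over the sets $J\subset V_+$ such that either $|J|>\chi$, or $|J|=\chi$ and $\varepsilon_J=1$.
\end{proposition}

\begin{proof}
Along a $J$-sequence, $|\tau(\F(u^n))|=\eta$ for large $n$. So by Lemma \ref{blowup}, the zeros of $G^1_{\epsilon R}$ are uniformly bounded for $\epsilon$ in any compact subset of $(0,1]$. Hence the degree is defined and does not depend on $\epsilon$.

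Let $\epsilon_n\to0$ and $G^1_{\epsilon_nR}(u^n)=0$. Along a subsequence, $u_j^n\to+\infty$ for $j$ in some set $J$, and the other coordinates are bounded above. For $j\in J$ we have $\F_j\to2\pi$, so $J\subset V_+$. For $i\notin J$ we have $\F_i-\tau(\F)\to0$. Therefore $\F(u^n)\in Q_J$ for large $n$, and
$$\F(u^n)\to K^J=2\pi\one_J+\varepsilon_J\eta\one_{V\setminus J}.$$
By \eqref{GB}, the number
$$\sum_iK_i^J-2\pi\chi=2\pi(|J|-\chi)+(N-|J|)\varepsilon_J\eta$$
is nonnegative. Since $N>\chi$ and $N\eta=1$, this number is never zero, and it is positive exactly for the sets in the statement. Thus, for small $\epsilon$, all zeros of $G^1_{\epsilon R}$ lie in the disjoint open sets of Lemma \ref{box} attached to these $J$, with $\sigma=\varepsilon_J\eta$. On each of them $G^1_{\epsilon R}=G_{\epsilon R}-\sigma\one$. Adding the degrees proves the formula.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{degree}]
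For $J\subset V_+$ with $|J|=\chi$, let $\varepsilon_J$ be the sign of $\Lambda_J(R)$. Choose the other signs arbitrarily. Suppose $G_R^{t_n}(u^n)=0$ with $(u^n)$ unbounded, and apply Lemma \ref{blowup} with $\tau_n=t_n\tau(\F(u^n))$. For large $n$ we have $\varepsilon_J\tau_n=t_n\eta\ge0$, whereas \eqref{taulimit} gives $\varepsilon_J\tau_n<0$. So the zeros of the maps $G^t_R$ are uniformly bounded. By Proposition \ref{perturbed},
$$\deg G_R=\deg G^1_R=(-1)^\chi q+\sum_{k>\chi}(-1)^k\binom pk=(-1)^\chi\left[q-\binom{p-1}\chi\right].\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(2)--(4)]
In cases (2) and (3), every $\Lambda_J(R)$ is $-\infty$. So $q=0$, and the degree is $\pm\binom{p-1}\chi\ne0$. In case (4), every $\Lambda_J(R)$ is positive, because $R\ge0$ and $V_+\not\subset J$. So $q=\binom p\chi$, and the degree is $\pm\binom{p-1}{\chi-1}\ne0$.
\end{proof}

\subsection{The Kazdan-Warner condition for $\chi=0$ and $\alpha=4$}

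The obstruction rests on the following inequality, in which the Delaunay condition is essential.

\begin{lemma}\label{areaineq}
For every $u$, we have $\sum_iA_i<4\Area(u)$.
\end{lemma}

\begin{proof}
By \eqref{phi}, $\arcsin(c_{ij}\sin\varphi_{ij})=\pi/2-\gamma_k$. So the area $\pi-\beta_i-\beta_j-\beta_k$ of a face is the sum of $2\arcsin(c_{ij}\sin\varphi_{ij})-2\varphi_{ij}$ over its three sides. Moreover,
$$\frac14\sum_iA_i=\sum_{ij}t_{ij}^2(\tan\varphi_{ij}+\tan\varphi'_{ij}).$$
Hence
$$\Area(u)-\frac14\sum_iA_i=\sum_{ij}\big(f_{ij}(\varphi_{ij})+f_{ij}(\varphi_{ij}')\big),$$
where
$$f_{ij}(\varphi)=2\arcsin(c_{ij}\sin\varphi)-2\varphi-t_{ij}^2\tan\varphi$$
is defined on the interval of those $\varphi\in(-\pi/2,\pi/2)$ with $c_{ij}|\sin\varphi|<1$. On this interval $z=t_{ij}^2/\cos^2\varphi$ lies in $(0,1)$, and
$$f_{ij}'(\varphi)=2(1-z)^{-1/2}-2-z>0 .$$
Thus $f_{ij}$ is odd and strictly increasing. We have $\varphi_{ij}+\varphi'_{ij}\ge0$ on every edge. The inequality is strict on some edge, because cone angles are positive. The claim follows.
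\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{torus}]
If the two conditions hold, then $p\ge1$ and $\Lambda_\emptyset(R)<0$. Theorem \ref{degree} gives $\deg G_R=-1$, so $R$ is realized.

Conversely, let $u$ solve \eqref{eq}. Then $\max_i R_i>0$ by \eqref{sign}. For $t\ge0$ put
$$Y_i(t)=e^{-4(u_i-v_i)}+t,\qquad u_i(t)=v_i-\tfrac14\log Y_i(t),\qquad\Psi(t)=\sum_iY_i(t)\,\F_i(u(t)).$$
Then $u(0)=u$ and $\Psi(0)=\sum_iR_ie^{4v_i}$. Since $u_i'(t)=-1/(4Y_i)$, formulas \eqref{GB} and \eqref{L} and Lemma \ref{areaineq} give
$$\Psi'(t)=\Area(u(t))-\frac14\sum_iA_i+\frac14\sum_{ij}B_{ij}\frac{(Y_i-Y_j)^2}{Y_iY_j}>0 .$$
As $t\to\infty$, we have $u(t)+\frac14(\log t)\one\to v$. By \eqref{FE} and \eqref{arealimit},
$$\F(u(t))\to\E(v)=0\qquad\text{and}\qquad t\Area(u(t))\to a(v)=1 .$$
Therefore $\Psi(t)=\sum_iY_i(0)\F_i(u(t))+t\Area(u(t))\to1$, and so $\Psi(0)<1$.
\end{proof}

\section{Thresholds, obstructions and combinatorial $\alpha$-flows}\label{s4}

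\subsection{The threshold theorem}

\begin{lemma}\label{large}
Under the hypotheses of Theorem \ref{threshold}, $R^\lambda$ is not realized for large $\lambda$. In cases (a) and (b), the zeros of $G_{R^\lambda}$ are uniformly bounded for $\lambda$ in any compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
In case (a), fix $j\in V_-$ and let $G_{R^\lambda}(u)=0$. Then $\theta_j>2\pi$, so Lemma \ref{estimates}(2) gives $u_j\le C$ and $u_j\le m+C$. The set $\mathbf P$ is bounded, so $\lambda|R_j|e^{\alpha u_j}\le C$. As $\alpha<0$, these inequalities bound $\lambda$ from above. For $\lambda$ in a compact subset of $(0,\infty)$, they also bound $u_j$, and hence $m$, from below. Finally, no coordinate $u_i$ can tend to $+\infty$. Otherwise $\F_i$ would tend to $2\pi$ by Lemma \ref{estimates}(2), and to $0$ by the equation.

In cases (b) and (c), suppose there are solutions with $\lambda\to\infty$. Since $\F_i<2\pi$, the number $r=\max_{V_+}u$ tends to $-\infty$. For $i\notin V_+$ we have $\theta_i\ge2\pi$, so $u_i\le m+C\le r+C$. By \eqref{GB} and Lemma \ref{estimates}(3),
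$$(c\lambda-C)e^{\alpha r}\le\sum_i\F_i\le2\pi\chi+Ce^{4r}.$$
This is impossible if $\chi<0$, and also if $\chi=0$ and $\alpha\le4$. The uniform bound in case (b) follows from Lemma \ref{blowup}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{threshold}]
We first show that $R^\lambda$ is realized for small $\lambda>0$. In cases (a) and (b), Proposition \ref{convex} applies to $R^0$, and we use the implicit function theorem. In case (c) with $V_-\ne\emptyset$, we have $\Lambda_\emptyset(R^\lambda)<0$ for small $\lambda$, and we use Theorem \ref{degree}. In case (c) with $V_-=\emptyset$, we use Remark \ref{small}.

By Lemma \ref{large}, the supremum $\lambda^*$ of the $\lambda$ for which $R^\lambda$ is realized is therefore positive and finite. Fix $0<\lambda<\lambda^*$, and choose $\mu>\lambda$ and $u^\mu$ with $G_{R^\mu}(u^\mu)=0$. Put $G=G_{R^\lambda}$. The vector
$$G(u^\mu)=(R^\mu-R^\lambda)e^{\alpha u^\mu}$$
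is nonzero. It is $\le0$ in case (a), and $\ge0$ in cases (b) and (c).

We shall use the following consequence of Lemma \ref{comparison}. If $G(\overline u)\ge0$ and $G(\overline u)\ne0$, then $G$ has no zero on the boundary of $\{u\le\overline u\}$. Indeed, such a zero $u$ would differ from $\overline u$, and we would have $G_i(u)>G_i(\overline u)\ge0$ for some $i$. The same holds with all inequalities reversed.

\emph{Cases (a) and (b).} In case (a), let $\underline u=u^\mu$ and $\overline u=T\one$. As $T\to\infty$ we have $G(T\one)\to2\pi\one$. In case (b), let $\overline u=u^\mu$ and $\underline u=w-T\one$, where $\F(w)<0$. Such a $w$ exists because $\chi<0$. By Lemma \ref{comparison}, $\F(\underline u)\le\F(w)$, so $G(\underline u)<0$ for large $T$.

In both cases, for large $T$ we have $\underline u<\overline u$ and $G(\underline u)\le0\le G(\overline u)$, and neither point is a zero of $G$. So $G$ has no zero on the boundary of the box $[\underline u,\overline u]$. By Lemma \ref{comparison} and $(*)$, its degree on this box is $1$. On the other hand, $\deg G=0$ by Lemma \ref{large} and homotopy invariance. Hence $G$ has one zero inside the box and another outside. Letting $\lambda\to\lambda^*$ and using the uniform bound in Lemma \ref{large} gives a solution at $\lambda^*$.

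\emph{Case (c).} Let $\Omega=\{u:\max_i(u_i-u_i^\mu)>0\}$. Consider the maps
$$G_{R^\nu}+t\eta\one,\qquad0<\nu\le\lambda,\quad0\le t\le1 .$$
Each is nonnegative and nonzero at $u^\mu$. By the argument above, none has a zero on $\partial\Omega$. By Lemmas \ref{blowup} and \ref{profile}, an unbounded sequence of zeros with $\nu$ bounded away from $0$ has a subsequence along which all coordinates tend to $-\infty$. This subsequence leaves $\Omega$. Hence all these maps have the same degree on $\Omega$.

Take $t=1$ and $\nu$ small. For $u\le u^\mu$, the sum of the components of the map is at least $\Area(u)-C\nu+1>0$. So all its zeros lie in $\Omega$. Proposition \ref{perturbed} with $\tau\equiv-\eta$ shows that its degree is $\sum_{k\ge1}(-1)^k\binom pk=-1$. Thus $\deg(G,\Omega)=-1$, and $R^\lambda$ is realized.

If $\Lambda_\emptyset(R^\lambda)>0$, then $\deg G=0$ by Theorem \ref{degree}, so there is a second solution outside $\Omega$. If $\Lambda_\emptyset(R^{\lambda^*})\ne0$, then Lemma \ref{blowup} with $\tau_n=0$ shows that solutions stay bounded as $\lambda\to\lambda^*$. This gives a solution at $\lambda^*$.
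\end{proof}

\subsection{Sharpness of the sign conditions}

\begin{proof}[\bf Proof of the last assertion of Theorem \ref{main}]
Suppose none of (1)--(4) holds. If $\alpha<0$ or $\chi\le0$, Lemma \ref{large} applies. So let $\chi>0$, and suppose that either $\alpha=1$, or $0<\alpha<1$ and $V_-\ne\emptyset$. In the second case, multiply the negative values of $R$ by a factor so large that all $\Lambda_J(R)$ are negative.

Fix $k\in V_+$, and let $R^{(n)}$ be obtained from $R$ by replacing $R_k$ with $n$. Suppose $G_{R^{(n)}}(u^n)=0$ for infinitely many $n$. As in Lemma \ref{blowup}, $(u^n)$ is bounded above. Since $ne^{\alpha u_k^n}<2\pi$, we have $m_n\to-\infty$. Pass to a subsequence along which $u_j^n-m_n\to\infty$ for $j$ in a set $J$, while $u_i^n-m_n$ is bounded for $i\notin J$.

Then $\F_j\to2\pi$ for $j\in J$, so $J\subset V_+$, and $\F_i\to0$ for $i\notin J\cup\{k\}$. If $k\notin J$, then $0<\F_k\le2\pi-c$ by Lemma \ref{estimates}(2). Since the area tends to $0$, formula \eqref{GB} forces $|J|=\chi$ and $\F(u^n)\to2\pi\one_J$, whether or not $k\in J$. So $(u^n)$ is a $J$-sequence. We now compare the two sides of \eqref{balance}.
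\begin{itemize}
\item If $k\notin J$, the left side is at least $(n-C)e^{\alpha m_n}$. The right side is $O(e^{m_n})$ by Lemma \ref{estimates}, because $u_j^n$ converges for $j\in J$. This contradicts $\alpha\le1$.
\item If $k\in J$ and $\alpha<1$, the left side is $(\Lambda_J(R)+o(1))e^{\alpha m_n}$, which is negative. The right side is positive.
\item If $k\in J$ and $\alpha=1$, the left side is $O(e^{m_n})$. The right side is at least $\theta_k\ge ce^{m_n-u_k^n}\ge cne^{m_n}/(2\pi)$.
\end{itemize}
Each case is impossible, so $R^{(n)}$ is not realized for large $n$.
\end{proof}

\subsection{Combinatorial $\alpha$-flows with surgery}

\begin{proof}[\bf Proof of Theorem \ref{flow}]
Suppose $\alpha R\le0$ and $p>\chi$. As in \cite{XZ}, we use $W_R$ as a Lyapunov function. Put $X=e^{-\alpha u}G_R(u)$. Along the two flows in \eqref{flows}, the derivative of $W_R$ is $-\sum_ie^{\alpha u_i}X_i^2$ and $-X^TLX$ respectively. By Proposition \ref{convex}, each solution stays in a compact convex sublevel set of $W_R$, and so exists for all time. On this set the Hessian is uniformly positive definite, and
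$$\frac{d}{dt}W_R\le-c|G_R|^2\le-c'(W_R-\min W_R).$$
This gives exponential convergence to the minimum point.

Conversely, the limit of a convergent $\alpha$-Yamabe flow solves \eqref{eq}, so $p>\chi$. Suppose $\alpha R_j>0$ for some $j$. Since $\F$ is bounded,
$$\frac{d(\alpha u_j)}{dt}=\alpha R_j-\alpha\F_je^{-\alpha u_j}\ge\frac{\alpha R_j}2$$
whenever $\alpha u_j$ is large. Solutions starting in that region diverge.
\end{proof}

\appendix
\section{Proof of Lemma \ref{profile}}\label{app}

Since $N>\chi$, Proposition \ref{known}(3) provides points $u^n$ with $\E(u^n)\to2\pi\one_J$ and $\max_iu_i^n=-n$. By \eqref{FE}, they form a $J$-sequence.

Let $(u^n)$ be any $J$-sequence. Then $m_n\to-\infty$. Otherwise a subsequence would converge to a point with curvature $2\pi\one_J\notin\mathbf P$. For factors bounded above, Lemma \ref{estimates}(2) reads $\theta_i\asymp e^{m-u_i}$. Hence
\begin{equation}\label{shape}
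u^n\le C,\qquad m_n\to-\infty,\qquad u_i^n-m_n\le C\ \ (i\notin J),\qquad u_j^n-m_n\to\infty\ \ (j\in J).
\end{equation}
Let $(\tilde u^n)$ be a second $J$-sequence, with minima $\tilde m_n$. Then \eqref{shape} holds uniformly for the points $z$ of the segments $[\tilde u^n,u^n]$, with $\min z$ in place of $m_n$. By Lemma \ref{estimates}(1), for large $n$ every face of the triangulation of such a $z$ has at most one corner in $J$. In particular, all $s_{ij}$ tend to $0$. By \eqref{FE}, both $\E(u^n)$ and $\E(\tilde u^n)$ tend to $2\pi\one_J$.

\medskip\noindent\textbf{Step 1: a lower bound for $\omega_I$.}
Suppose $I$ and $V\setminus I$ both meet $V\setminus J$. We claim that $\omega_I(z)\ge c$ on the segments for large $n$. Adjacent faces share a corner outside $J$, and the dual graph is connected. So some face $ikl$ has two corners $i,k\notin J$ of which exactly one lies in $I$. Its two edges from $I$ to $V\setminus I$ meet at $i$ or at $k$, say at $i$. By \eqref{cut} and \eqref{shape},
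$$\omega_I(z)\ge\frac{s_{kl}}{s_{ik}}\ge ce^{z_l-z_i}\ge c'.$$

\medskip\noindent\textbf{Step 2: the limits $v_i^J$.}
Let $x=u^n-\tilde u^n$, and let $\delta_n$ be the oscillation of $x$ on $V\setminus J$. If $\delta_n>0$, then between the extreme values of $x$ on $V\setminus J$ there is an open interval of length $\delta_n/N$ containing no value of $x$. Let $I$ be the set of vertices where $x$ lies above this interval. Integrating the Jacobian of $\E$ along the segment, and using $B^E_{ij}\ge0$ and Step 1, we obtain
$$\sum_{i\in I}\big(\E_i(u^n)-\E_i(\tilde u^n)\big)\ge\frac{\delta_n}N\int_0^1\omega_I(\tilde u^n+tx)\,dt\ge c\,\delta_n .$$
Hence $\delta_n\to0$. For large $n$, the restrictions of $u^n-m_n\one$ and $\tilde u^n-\tilde m_n\one$ to $V\setminus J$ both have minimum $0$. So their difference tends to $0$. They are bounded, and the argument applies to any two subsequences. Thus they converge to a vector $v^J$ that does not depend on the sequence.

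If $J=\emptyset$, then $\E(v^\emptyset)=0$ by continuity, so $v^\emptyset-v$ is constant by Proposition \ref{known}(3).

\medskip\noindent\textbf{Step 3: the limits $b_j^J$.}
By Step 2, $z_i-\min z\to v_i^J$ uniformly on the segments for $i\notin J$. Let $j\in J$. In a face $jik$ we have $i,k\notin J$, so
$$|s_{ji}-s_{jk}|<s_{ik}=o(s_{ji}).$$
Hence the numbers $s_{ji}$ for the edges at $j$ are asymptotically equal, and they tend to $0$. The angles at $j$ also tend to $0$. So \eqref{upper} and \eqref{lower} give $\theta_j=(1+o(1))H_js_{ji}$ for any edge $ji$ at $j$. That is,
$$\theta_j(z)\,e^{z_j-\min z}=H_j^0\,s^0_{ji}\,e^{v_i^J}+o(1).$$
There are finitely many triangulations, so the main term on the right lies in a fixed finite set of positive numbers. The left side is continuous along each segment. For large $n$, its values at $u^n$ and $\tilde u^n$ are therefore close to the same element of this set. Applying this to arbitrary subsequences shows that the limit $b_j^J>0$ exists and does not depend on the sequence. \qed

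\end{document}
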